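\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\qdet}{\mathop{\rm qdet}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\tr}{\operatorname{tr}}
\def\BB{\mathbb{B}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\HH{\mathcal{H}}
\def\bT{\mathbf{T}}
\def\bS{\mathbf{S}}
\def\bE{\mathbf{e}}
\def\tT{\tilde{T}}
\def\hT{\widehat{T}}
\def\ot{\otimes}
\def\ep{\epsilon}
\def\rvac{|0\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Symmetries of Bethe vectors for elliptic and graded\\[2mm] models and for arbitrary Yangian automorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
In $\mathfrak{gl}(N)$-invariant models, the monodromy matrix and its transposed inverse are known to produce the same off-shell Bethe vectors, up to a factor and a change of the Bethe parameters. We prove this correspondence for the rational, trigonometric and dynamical elliptic $R$-matrices of type $\mathfrak{gl}(m|n)$, in every grading. The factor does not depend on the dynamical variables. The proof uses the $RTT$-relation directly and needs no currents. For $\mathfrak{gl}(N)$-invariant models we also determine how the Bethe vectors transform under an arbitrary automorphism of the $RTT$-algebra. In a finite-dimensional irreducible model, every automorphism reduces after a change of basis to the above correspondence, a reflection and a shift.
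\end{abstract}

\section{Introduction}

The algebraic Bethe ansatz \cite{FST} constructs the eigenvectors of a quantum integrable model from the entries of its monodromy matrix. They belong to a larger family, the {\it off-shell Bethe vectors}, which depend on free complex parameters. Form factors and correlation functions are computed through this larger family, so it is useful to have several representations for it.

For algebras of higher rank, Bethe vectors can be obtained from the nested recursion \cite{KR}, from the trace formula \cite{TV,BR}, or from projections of products of currents \cite{KP,HLPRS}. A uniform treatment of the Yangians of the classical series was given recently in \cite{LPR1,LPR2}. The nested recursion also applies to the elliptic quantum groups \cite{Fel,HSY}, whose $R$-matrices depend on additional dynamical variables.

Liashyk, Pakuliak, Ragoucy and Slavnov \cite{LPRS} proved that in $\mathfrak{gl}(N)$-invariant models the Bethe vectors of the transposed inverse monodromy matrix $\hT$ are proportional to those of $T$, with reordered and shifted parameters. The case $N=3$ had appeared in \cite{LS}, where it was used to study the creation operator of \cite{GLS}. The proof in \cite{LPRS} goes through the currents of the Yangian double. Its conclusion announces analogues for $U_q(\widehat{\mathfrak{gl}}_N)$ and for $\mathfrak{gl}(m|n)$ in the distinguished grading, without giving the proofs. Dynamical and elliptic models are not considered there. The authors also express the expectation that symmetries of the monodromy matrix in general give rise to symmetries of the Bethe vectors.

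In this paper we strengthen their theorem in two directions. Theorem~\ref{main} establishes the correspondence for elliptic dynamical $R$-matrices with an arbitrary grading, together with their trigonometric, rational and non-dynamical degenerations. Theorem~\ref{all} returns to the setting of \cite{LPRS} and replaces the particular automorphism $T\to\hT$ by an arbitrary one. We do not assume that it respects the coproduct, a filtration or the weights. To our knowledge, neither the dynamical case of the first theorem nor the second theorem was known before.

Section~\ref{Not} introduces the models and the matrix $\hT$. The two types of Bethe vectors are defined in section~\ref{BV}. Their correspondence is stated and proved in section~\ref{conn}. Section~\ref{aut} deals with arbitrary automorphisms. Two of the proofs are placed in appendices.

\section{Dynamical RTT-algebra and notation}\label{Not}

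Let $[u]$ be one of the functions $u$, $\sinh u$, $\theta_1(u)$, where $\theta_1$ is the odd Jacobi theta function. Fix a constant $c$ with $[c]\ne0$ and a {\it grading}, that is, any sequence of signs $s_1,\dots,s_N$. Let $K$ be the field of meromorphic functions of $\xi\in\CC^N$. Let $\ep_i\in\CC^N$ have $i$-th coordinate $s_ic$ and all other coordinates zero.

As in the theory of dynamical quantum groups \cite{EV}, we encode the dynamical shifts by bimodules. Let $V$ be the $K$-bimodule with left basis $e_1,\dots,e_N$ and right action $e_iF(\xi)=F(\xi+\ep_i)e_i$. Tensor products are taken over $K$. We use the $R$-matrix in braid form, as an endomorphism of the bimodule $V\ot V$:
\begin{equation}\label{R}
\begin{aligned}
R(u,v)\,e_i\ot e_i&=f_i(u,v)\,e_i\ot e_i,\\
R(u,v)\,e_i\ot e_j&=g_{ij}(u,v)\,e_i\ot e_j+b_{ij}\,e_j\ot e_i,\qquad i\ne j.
\end{aligned}
\end{equation}
With $d=\xi_j-\xi_i$, the coefficients are
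\begin{equation}\label{fgb}
f_i(u,v)=s_i\frac{[u-v+s_ic]}{[u-v]},\quad
g_{ij}(u,v)=\frac{[c]\,[u-v+d]}{[u-v]\,[d]},\quad
b_{ij}=\begin{cases}1,&i>j,\\[1mm] \dfrac{[d+c][d-c]}{[d]^2},&i<j.\end{cases}
\end{equation}
We also allow the two non-dynamical limits. In them $K=\CC$, all $b_{ij}=1$, the function $[u]$ is $u$ or $\sinh u$, and respectively
\begin{equation}\label{nondyn}
g_{ij}(u,v)=\frac{c}{u-v},\qquad g_{ij}(u,v)=e^{(u-v)\sgn(j-i)}\frac{\sinh c}{\sinh(u-v)}.
\end{equation}
The setting of \cite{LPRS} is the first of these limits with all $s_i=1$.

The matrix \eqref{R} satisfies
\begin{equation}\label{YBE}
\begin{gathered}
R_{23}(u,v)R_{12}(u,w)R_{23}(v,w)=R_{12}(v,w)R_{23}(u,w)R_{12}(u,v),\\
R(u,v)R(v,u)=\frac{[u-v+c][u-v-c]}{[u-v]^2},
\end{gathered}
\end{equation}
where subscripts are positions in the tensor product. These are the Yang--Baxter and inversion relations for the face weights of \cite{JMO,Fel} and their graded version \cite{Ok}. Only the products $b_{ij}b_{ji}$ matter in them, and \eqref{fgb} is a choice of gauge \cite{EV}.

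A {\it model} is a $K$-bimodule $\HH$ with invertible bimodule maps $T(u):V\ot\HH\to\HH\ot V$ such that
\begin{equation}\label{RTT}
R_{23}(u,v)\,T_{12}(u)\,T_{23}(v)=T_{12}(v)\,T_{23}(u)\,R_{12}(u,v).
\end{equation}
The entries of $T(u)$ and of its inverse $\tT(u)$ are defined by
\[
T(u)\,e_j\ot h=\sum_iT_{ij}(u)h\ot e_i,\qquad \tT(u)\,h\ot e_l=\sum_ke_k\ot\tT_{kl}(u)h.
\]
As usual, spectral parameters are generic, and products of entries are assumed meromorphic, with poles only at fixed values of each parameter. Tensor products of models are models.

For $F\in K$ we write $F(x)$ and $F(y)$ for the right and the left action of $F$ on $\HH$. Then
\begin{equation}\label{shift}
\begin{aligned}
T_{ij}F(x)&=F(x+\ep_i)T_{ij},&\qquad T_{ij}F(y)&=F(y+\ep_j)T_{ij},\\
\tT_{kl}F(x)&=F(x-\ep_l)\tT_{kl},& \tT_{kl}F(y)&=F(y-\ep_k)\tT_{kl}.
\end{aligned}
\end{equation}
Let $R^{ik}_{pq}(\xi)$ be the coefficient of $e_i\ot e_k$ in $R(u,v)\,e_p\ot e_q$. Multiplying \eqref{RTT} by inverse matrices, we obtain three equivalent sets of relations:
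\begin{align}
\sum_{p,q}R^{ik}_{pq}(x)\,T_{pj}(u)T_{ql}(v)&=\sum_{p,q}R^{pq}_{jl}(y)\,T_{ip}(v)T_{kq}(u),\label{TT}\\
\sum_{p,q}\tT_{kq}(v)\,R^{qi}_{pl}(x)\,T_{pj}(u)&=\sum_{p,q}R^{kp}_{jq}(y-\ep_k)\,T_{ip}(u)\tT_{ql}(v),\label{mix}\\
\sum_{p,q}\tT_{ql}(v)\tT_{pj}(u)\,R^{ik}_{pq}(y)&=\sum_{p,q}\tT_{kq}(u)\tT_{ip}(v)\,R^{pq}_{jl}(x).\label{inv}
\end{align}

We assume that $\HH$ has a {\it vacuum sector}. This is a sub-bimodule $\Omega$ on which
\begin{equation}\label{vac}
T_{ij}(u)=0\quad(i>j),\qquad T_{ii}(u)=\lambda_i(u)\,\ell_i.
\end{equation}
Here $\lambda_i(u)$ are nonzero scalar functions, and $\ell_i$ are bijections of $\Omega$ independent of $u$. The pseudovacuum $\rvac$ is any vector of $\Omega$. In the non-dynamical case one simply takes $\Omega=\CC\rvac$ and $\ell_i=1$.

\medskip
\textsl{Remark.} With the usual sign rule for superalgebras, $b_{ij}$ has an extra sign when $s_i=s_j=-1$. Klein factors remove it. Let $\mathcal A$ be generated by invertible elements $\eta_i$ which anticommute for such pairs $i\ne j$ and commute otherwise. Replace $\HH$ by $\HH\ot_\CC\mathcal A$, the entry $T_{ij}$ by $h\ot a\mapsto T_{ij}h\ot\eta_ia\eta_j^{-1}$, and $\rvac$ by $\rvac\ot1$. This affects formula \eqref{mid} below only by a sign depending on the numbers of Bethe parameters.

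\subsection{The transposed inverse monodromy matrix}

In the dynamical case, the transposition of $\tT$ must be accompanied by a diagonal matrix, which plays the role of the crossing factors of face models. For $j>i$ set
\begin{equation}\label{CG}
C_{ji}=g_{ji}(u,u+s_ic),\qquad G_j=\prod_{i<j}C_{ji},\qquad Ge_j=G_je_j.
\end{equation}
In the dynamical case $C_{ji}=-s_i[\xi_i-\xi_j-s_ic]/[\xi_i-\xi_j]$, and otherwise $C_{ji}$ is a nonzero constant. In all cases
\begin{equation}\label{bC}
b_{ij}(\xi)\,C_{ji}(\xi+\ep_i)=C_{ji}(\xi),\qquad i<j.
\end{equation}
Put $i'=N+1-i$ and $S(u)=(G^{-1}\ot1)\,\tT(u)\,(1\ot G)$. We define
\begin{equation}\label{hat}
\hT_{ij}(u)=S_{j'i'}(u),\qquad\text{where}\quad S_{kl}(u)=\tT_{kl}(u)\,\frac{G_l(x)}{G_k(y)}.
\end{equation}

\begin{prop}\label{hatRTT}
The matrix $\hT(u)$ defines a model with the grading $\hat s_i=s_{i'}$ and the dynamical variables $\hat x_i=\hat s_ic-x_{i'}$, $\hat y_i=\hat s_ic-y_{i'}$.
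\end{prop}

{\it Proof.} The matrix is invertible, and the shift rules follow from \eqref{shift}. By \eqref{bC}, the matrix $R^t=(G\ot G)^{-1}R\,(G\ot G)$ is obtained from $R$ by interchanging $b_{ij}$ and $b_{ji}$. Thus it is the transpose of $R$. The matrix $S$ satisfies \eqref{inv} with $R^t$ in place of $R$. Moving the coefficients to the left, we get
\[
\sum_{p,q}R^{pq}_{ik}(y-\ep_i-\ep_k)\,S_{ql}(v)S_{pj}(u)=\sum_{p,q}R^{jl}_{pq}(x-\ep_p-\ep_q)\,S_{kq}(u)S_{ip}(v).
\]
Let $\hat R$ be the $R$-matrix of the grading $\hat s$, and let $\hat\xi_i=\hat s_ic-\xi_{i'}$. Formulas \eqref{fgb} and \eqref{nondyn} give
\begin{equation}\label{hatR}
\hat R^{l'j'}_{q'p'}(\hat\xi)=R^{jl}_{pq}(\xi-\ep_p-\ep_q).
\end{equation}
Hence the previous equation is \eqref{TT} for $\hT$. \qed

\subsection{Notation}

Ordered sets of variables carry a bar, $\bar u=(u_1,\dots,u_n)$, and $\bar u+a$ is the set shifted by $a$. A function or an operator evaluated on sets stands for the product over their elements:
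\[
f_i(\bar u,\bar v)=\prod_{a,b}f_i(u_a,v_b),\qquad T_{ij}(\bar u)=T_{ij}(u_1)\cdots T_{ij}(u_n).
\]
Empty products equal $1$. We write $V(\bar u)$ for $V^{\ot n}$ with the parameter $u_a$ attached to the $a$-th factor. For a word $Q=(q_1,\dots,q_n)$ we put
\[
e_Q=e_{q_1}\ot\cdots\ot e_{q_n},\qquad \ep_Q=\ep_{q_1}+\dots+\ep_{q_n},\qquad Q'=(q_n',\dots,q_1').
\]
Finally, $\sigma_i=s_1+\dots+s_i$ and $\sigma_0=0$.

\section{Bethe vectors}\label{BV}

Let $\bar t=(\bar t^1,\dots,\bar t^{N-1})$ and $n_i=\#\bar t^i$. Consider the map
\begin{equation}\label{rev}
V(\bar t^{N-1})\ot\cdots\ot V(\bar t^1)\ot\HH\ \longrightarrow\ \HH\ot V(\bar t^1)\ot\cdots\ot V(\bar t^{N-1})
\end{equation}
which reverses the order of the $N$ blocks and keeps the order inside each block. It is composed of the minimal number of exchanges of neighbours. The factors $V(u)\ot V(v)$ are exchanged by $R(u,v)$, and $V(u)\ot\HH$ by $T(u)$. By \eqref{YBE} and \eqref{RTT}, the result does not depend on the order of the exchanges.

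Take the words $I=(1^{n_1},\dots,(N-1)^{n_{N-1}})$ and $J=(N^{n_{N-1}},\dots,2^{n_1})$, where exponents denote repetition. Let $\bT(\bar t)h$ be the coefficient of $e_I$ in the image of $e_J\ot h$. The off-shell Bethe vector is
\begin{equation}\label{BVdef}
\BB(\bar t)=\frac{\bT(\bar t)\,\Lambda(\bar t)^{-1}\rvac}{\prod_{i=1}^{N-2}f_{i+1}(\bar t^{i+1},\bar t^i)},\qquad
\Lambda(\bar t)=T_{NN}(\bar t^{N-1})\cdots T_{22}(\bar t^1)\big|_\Omega.
\end{equation}

This is the standard definition. Indeed, let $(t_1,\dots,t_n)$ be the concatenation of $\bar t^1,\dots,\bar t^{N-1}$. Making the exchanges with $\HH$ last, we find
\begin{equation}\label{trace}
\bT(\bar t)=\sum_Q\mathcal R^Q_J(y)\,T_{i_1q_1}(t_1)\cdots T_{i_nq_n}(t_n),
\end{equation}
where $\mathcal R$ is the product of $R$-matrices that reverses the blocks $V(\bar t^i)$. In the non-dynamical case, \eqref{trace} is the trace formula \cite{TV,BR}. In all cases it obeys the recursion of the nested Bethe ansatz, see section~\ref{proof}. If instead the exchanges with $\HH$ are made first, the monomial $T_{N-1,N}(\bar t^{N-1})\cdots T_{12}(\bar t^1)$ appears with coefficient $1$. Hence the normalization \eqref{BVdef} agrees with that of \cite{LPRS}.

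Interchanging two neighbours $u,v$ in $\bar t^i$ multiplies $\BB(\bar t)$ by $f_i(u,v)/f_{i+1}(u,v)$. To see this, move $R(u,v)$ through \eqref{rev}. Thus the order inside $\bar t^i$ matters only when $s_i\ne s_{i+1}$.

\subsection{Bethe vectors built from $\hT(u)$}

We shall see in section~\ref{red} that $\Omega$ is a vacuum sector for $\hT$ as well. Therefore \eqref{BVdef}, applied to the model of proposition~\ref{hatRTT}, defines $\hat\bT(\bar t)$, $\hat\Lambda(\bar t)$ and the Bethe vectors $\hat\BB(\bar t)$.

It is convenient to express them through $S$. Let $\bar w^i$ be the set $\bar t^{N-i}$ written in the opposite order. Consider the mirror image of \eqref{rev},
\begin{equation}\label{revS}
\HH\ot V(\bar w^1)\ot\cdots\ot V(\bar w^{N-1})\ \longrightarrow\ V(\bar w^{N-1})\ot\cdots\ot V(\bar w^1)\ot\HH,
\end{equation}
in which $V(u)\ot V(v)$ is exchanged by $R^t(u,v)$, and $\HH\ot V(u)$ by $S(u)$. Let $\bS(\bar w)h$ be the coefficient of $e_{J'}$ in the image of $h\ot e_{I'}$. Thus every factor of $V(\bar w^i)$ enters as $e_{i+1}$ and leaves as $e_i$, just as in \eqref{rev}.

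\begin{lemma}\label{mirror}
We have $\hat\bT(\bar t)=\bS(\bar w)$ and $\hat\Lambda(\bar t)=\tilde\Lambda(\bar w)$, where
\[
\tilde\Lambda(\bar w)=S_{11}(\bar w^1)\cdots S_{N-1,N-1}(\bar w^{N-1})\big|_\Omega .
\]
\end{lemma}

{\it Proof.} The second equality follows from \eqref{hat}. By \eqref{hatR},
\[
(\hat R_{m,m+1})^P_Q(\hat\xi)=(R^t_{n-m,n-m+1})^{Q'}_{P'}(\xi-\ep_{Q'})
\]
for words of length $n$. Transposition reverses products, so $\hat{\mathcal R}^Q_J(\hat\xi)=\mathcal P^{J'}_{Q'}(\xi-\ep_{Q'})$, where $\mathcal P$ is the product of the matrices $R^t$ that reverses the blocks $V(\bar w^i)$. Substitute this into \eqref{trace} and move the coefficient to the right:
\[
\hat\bT(\bar t)=\sum_QS_{q_1'i_1'}(t_1)\cdots S_{q_n'i_n'}(t_n)\,\mathcal P^{J'}_{Q'}(y).
\]
This is $\bS(\bar w)$, computed by making the exchanges with $\HH$ first. \qed

\section{Correspondence between the Bethe vectors of $T$ and $\hT$}\label{conn}

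Define a mapping of the Bethe parameters by
\begin{equation}\label{mu}
\mu(\bar t)=\bigl(\bar t^{N-1}-\sigma_1c,\ \bar t^{N-2}-\sigma_2c,\ \dots,\ \bar t^1-\sigma_{N-1}c\bigr),
\end{equation}
where each set on the right is written in the opposite order.

\begin{thm}\label{main}
For each of the $R$-matrices \eqref{R}--\eqref{nondyn}, every grading, and every model with a vacuum sector,
\begin{equation}\label{mid}
\hat\BB(\bar t)=\Bigl(\,\prod_{k=1}^{N-2}f_{N-k}(\bar t^{k+1},\bar t^k)\Bigr)^{-1}\,\BB\bigl(\mu(\bar t)\bigr).
\end{equation}
\end{thm}

In the setting of \cite{LPRS} one has $\sigma_i=i$ and $G_j=(-1)^{j-1}$. The entries $\hT_{ij}$ used there differ from ours by $(-1)^{i+j}$, which multiplies $\hat\BB(\bar t)$ by $(-1)^{\#\bar t}$. Thus \eqref{mid} contains theorem~4.1 of that paper.

The proof is an induction over the rank. Its main tool is relation \eqref{mix} at the point $v=u+s_1c$, where $f_1(u,v)=0$.

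\subsection{Reduction of the rank}\label{red}

Let $W\subset V$ be spanned by $e_2,\dots,e_N$. Let $D(u):W\ot\HH\to\HH\ot W$ and $\tilde D(u):\HH\ot W\to W\ot\HH$ be the blocks of $T(u)$ and $\tT(u)$ with both indices greater than $1$. The block $D$ satisfies \eqref{RTT}, because $R$ commutes with the projection onto $W\ot W$. On $W$ we factor $G=CG^\flat$, where $Ce_j=C_{j1}e_j$. Then $G^\flat$ is the matrix \eqref{CG} for the index set $\{2,\dots,N\}$.

For models with this smaller index set we keep the field $K$. The variable $\xi_1$ no longer enters the $R$-matrix, and none of our arguments is affected by such passive variables.

\begin{lemma}\label{block}
There is a sub-bimodule $\HH_0\supset\Omega$ with the following properties. It is annihilated by $T_{p1}(u)$ and $\tT_{p1}(u)$ for $p>1$. The operators $T_{11}(u)$ and $\tT_{11}(u)$ are mutually inverse bijections of it. It is stable under the entries of $D$ and $\tilde D$. On $\HH_0$ the block $D(u)$ is invertible, and
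\begin{equation}\label{DD}
\tilde D(u+s_1c)\,(1\ot C)\,D(u)=\zeta(u)\,(C\ot1),\qquad \zeta(u)=\frac{\lambda_1(u)}{\lambda_1(u+s_1c)}.
\end{equation}
\end{lemma}

The proof is in appendix~\ref{ApA}. The lemma takes the place of the normal ordering of Gauss coordinates in \cite{LPRS}.

Thus $(\HH_0,D)$ is a model of smaller rank. By \eqref{DD}, the block $S_W$ of $S$ with indices greater than $1$ acts on $\HH_0$ as
\begin{equation}\label{SW}
S_W(u+s_1c)=\zeta(u)\,\bigl((G^\flat)^{-1}\ot1\bigr)\,D(u)^{-1}\,(1\ot G^\flat).
\end{equation}
Up to $\zeta(u)$, this is the matrix $S$ of the smaller model. Also $S_{11}=\tT_{11}$, and $S_{p1}\Omega=0$ for $p>1$. By induction, $S_{kl}(u)\Omega=0$ for $k>l$, and
\begin{equation}\label{Svac}
S_{kk}(u)\big|_\Omega=\frac{\ell_k^{-1}}{\lambda_k(u-\sigma_{k-1}c)}\prod_{l=1}^{k-1}\frac{\lambda_l(u-\sigma_lc)}{\lambda_l(u-\sigma_{l-1}c)}.
\end{equation}
So $\Omega$ is a vacuum sector for $\hT$, as claimed in section~\ref{BV}.

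\subsection{An identity for the creation operators}

The next identity holds in every model and does not involve the vacuum. For $p>1$ put $X_p(v)=\tT_{1p}(v)\,C_{p1}(x)$.

\begin{lemma}\label{key}
Let $v_a=u_a+s_1c$ and $j_1,\dots,j_n>1$. Then
\begin{multline}\label{keyeq}
T_{1j_1}(u_1)\cdots T_{1j_n}(u_n)\;\tT_{11}(v_n)\cdots\tT_{11}(v_1)\\
=\sum_{p_1,\dots,p_n>1}X_{p_n}(v_n)\cdots X_{p_1}(v_1)\;T_{p_1j_1}(u_1)\cdots T_{p_nj_n}(u_n).
\end{multline}
\end{lemma}

{\it Proof.} We use three cases of \eqref{mix}, all with $j>1$. For $k=l=1$ and $i>1$ it reads
\begin{equation}\label{c1}
\tT_{11}(v)\,T_{ij}(u)=T_{ij}(u)\,\tT_{11}(v).
\end{equation}
For $i=k=1$ and $l>1$ it reads $\tT_{1l}(v)b_{1l}(x)T_{1j}(u)=T_{1j}(u)\tT_{1l}(v)$. Multiplying by $C_{l1}(x)$ on the right and using \eqref{shift} and \eqref{bC}, we get
\begin{equation}\label{c2}
X_l(v)\,T_{1j}(u)=T_{1j}(u)\,X_l(v).
\end{equation}
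For $i=k=l=1$ and $v=u+s_1c$, the term with $p=1$ on the left of \eqref{mix} contains $f_1(u,v)=0$. Hence
\begin{equation}\label{c3}
T_{1j}(u)\,\tT_{11}(u+s_1c)=\sum_{p>1}X_p(u+s_1c)\,T_{pj}(u).
\end{equation}
Apply \eqref{c3} to the two middle factors on the left of \eqref{keyeq}. Move $X_{p_n}(v_n)$ to the far left by \eqref{c2}, and $T_{p_nj_n}(u_n)$ to the far right by \eqref{c1}. Induction over $n$ finishes the proof. \qed

\subsection{Proof of theorem~\ref{main}}\label{proof}

Let $\bar w$ be as in lemma~\ref{mirror}, and put $\bar u^i=\bar w^i-\sigma_ic$, so that $\bar u=\mu(\bar t)$. We prove the following equality of maps from $\Omega$ to $\HH$:
\begin{equation}\label{claim}
\bS(\bar w)\,\tilde\Lambda(\bar w)^{-1}=\prod_{i=1}^{N-2}f_{i+1}(\bar w^i,\bar w^{i+1})\ \bT(\bar u)\,\Lambda(\bar u)^{-1}.
\end{equation}
By lemma~\ref{mirror} and \eqref{BVdef}, it gives $\hat\BB(\bar t)=\prod_if_{i+1}(\bar u^{i+1},\bar u^i)\,\BB(\bar u)$. This is \eqref{mid}, since $f_i(u-s_ic,v)f_i(v,u)=1$.

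For $N=1$ both sides of \eqref{claim} are the inclusion of $\Omega$. Let $N\ge2$, and put $n=\#\bar u^1$ and $\bE=e_2^{\ot n}$.

\medskip
{\it The smaller model.} Let $\HH^\flat=\HH_0\ot W(\bar u^1)$. Its monodromy matrix $T^\flat(z)$ carries $W(z)$ through $\HH_0$ by $D(z)$, and then through $W(\bar u^1)$ by $R$-matrices. It is invertible by lemma~\ref{block} and \eqref{YBE}. Since $b_{i2}=1$ for $i>2$, the sub-bimodule $\Omega\ot\bE$ is a vacuum sector, and for $\omega\in\Omega$
\begin{equation}\label{flatvac}
T^\flat_{ii}(z)(\omega\ot\bE)=f_2(z,\bar u^1)^{\delta_{i2}}\;T_{ii}(z)\omega\ot\bE.
\end{equation}
Let $\bT^\flat$, $\Lambda^\flat$ be the operators of this model at the parameters $\bar u^2,\dots,\bar u^{N-1}$. Let $\bS^\flat$, $\tilde\Lambda^\flat$ be those at the parameters $\bar w^2-s_1c,\dots,\bar w^{N-1}-s_1c$. The induction hypothesis is
\begin{equation}\label{hyp}
\bS^\flat(\tilde\Lambda^\flat)^{-1}=\prod_{i=2}^{N-2}f_{i+1}(\bar w^i,\bar w^{i+1})\ \bT^\flat(\Lambda^\flat)^{-1}.
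\end{equation}

Define $\beta:W(\bar u^1)\ot\HH_0\to\HH$ and $\gamma:\HH^\flat\to\HH$ by
\[
\beta(e_P\ot h)=T_{1p_1}(u^1_1)\cdots T_{1p_n}(u^1_n)h,\qquad
\gamma(h\ot e_P)=X_{p_n}(w^1_n)\cdots X_{p_1}(w^1_1)h.
\]
Let $\DD:W(\bar u^1)\ot\HH_0\to\HH^\flat$ be the product of the blocks $D(u^1_a)$. By \eqref{RTT} it is an isomorphism of models.

Let $A=\tT_{11}(\bar w^1)$. We let it act on both models componentwise, that is, on the vector $h$ in $e_P\ot h$ and in $h\ot e_P$. It is bijective and preserves the vacuum sectors. It shifts only $x_1$ and $y_1$, and the $R$-matrix on $W\ot W$ does not depend on $\xi_1$. Therefore, by \eqref{c1}, $A$ commutes with $\DD$, $\bT^\flat$ and $\Lambda^\flat$. Lemma~\ref{key} says that $\beta A=\gamma\DD$, whence
\begin{equation}\label{bg}
\beta\,\DD^{-1}=\gamma A^{-1}.
\end{equation}

\medskip
{\it Recursion for $\bT$.} In \eqref{rev}, first exchange the blocks $V(\bar u^i)$ among themselves, and then carry them through $\HH$. The block $V(\bar u^1)$ passes last. Before that, only indices greater than $1$ contribute to $\bT(\bar u)\omega$. So $\bT(\bar u)\omega$ is obtained by applying the operator $\bT$ of the model $W(\bar u^1)\ot\HH_0$ to $\bE\ot\omega$, and then applying $\beta$. This is the nested recursion. Since $\DD(\bE\ot\omega)=T_{22}(\bar u^1)\omega\ot\bE$, it can be written as
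\[
\bT(\bar u)\,\omega=\beta\,\DD^{-1}\,\bT^\flat\bigl(T_{22}(\bar u^1)\omega\ot\bE\bigr).
\]
The operator $\Lambda^\flat$ contains only the entries $T^\flat_{ii}$ with $i>2$. Using \eqref{flatvac} and \eqref{bg}, we obtain
\begin{equation}\label{recT}
\bT(\bar u)\Lambda(\bar u)^{-1}\omega=\beta\,\DD^{-1}\,\bT^\flat(\Lambda^\flat)^{-1}(\omega\ot\bE)
=\gamma\,\bT^\flat(\Lambda^\flat)^{-1}(A^{-1}\omega\ot\bE).
\end{equation}

\medskip
{\it Recursion for $\bS$.} Treat \eqref{revS} in the same way. Let $\Gamma=1\ot(G^\flat)^{\ot n}$. This is an automorphism of the bimodule $\HH^\flat$, and it is the identity on $\Omega\ot\bE$ because $G^\flat e_2=e_2$. The last step, in which $V(\bar w^1)$ passes through $\HH$, is the map $\gamma\Gamma$.

In the preceding steps only indices greater than $1$ contribute. Each factor $W(w)$ is carried through $W(\bar w^1)$ by the matrices $R^t$, and then through $\HH_0$ by $S_W(w)$. Denote this composition by $Z(w)$. On $W\ot W$ we have $R^t=(G^\flat\ot G^\flat)^{-1}R\,(G^\flat\ot G^\flat)$. Moreover, $R(w^1_a,z+s_1c)=R(u^1_a,z)$ is a scalar multiple of $R(z,u^1_a)^{-1}$. Together with \eqref{SW}, this gives
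\begin{equation}\label{Z}
Z_{kl}(z+s_1c)=\varkappa(z)\,\Gamma^{-1}S^\flat_{kl}(z)\,\Gamma,
\end{equation}
where $S^\flat$ is the matrix $S$ of the model $\HH^\flat$ and $\varkappa(z)$ is a scalar function. Let $\varkappa$ be the product of its values at the parameters of $\bS^\flat$. Then
\[
\bS(\bar w)\,\omega=\varkappa\,\gamma\,\bS^\flat(\omega\ot\bE).
\]
For $k>2$, the coefficient of $e_k\ot e_2$ in $R^t\,e_2\ot e_k$ equals $1$, and $S_{k2}\Omega=0$. Hence
\[
Z_{kk}(w)(\omega\ot\bE)=f_2(\bar w^1,w)^{\delta_{k2}}\,S_{kk}(w)\omega\ot\bE,\qquad k\ge2.
\]
By \eqref{Z}, it follows that
\[
\varkappa\,\tilde\Lambda^\flat(\omega\ot\bE)=f_2(\bar w^1,\bar w^2)\;A^{-1}\tilde\Lambda(\bar w)\omega\ot\bE,
\]
where $\bar w^2$ is empty if $N=2$. Consequently,
\begin{equation}\label{recS}
\bS(\bar w)\tilde\Lambda(\bar w)^{-1}\omega=f_2(\bar w^1,\bar w^2)\ \gamma\,\bS^\flat(\tilde\Lambda^\flat)^{-1}(A^{-1}\omega\ot\bE).
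\end{equation}
Equations \eqref{hyp}, \eqref{recT} and \eqref{recS} give \eqref{claim}. \qed

\section{Arbitrary automorphisms of the RTT-algebra}\label{aut}

We now take the rational non-dynamical $R$-matrix with all $s_i=1$ and $N\ge2$. The $RTT$-algebra is the Yangian $Y$ of $\mathfrak{gl}(N)$, generated by the coefficients of $T_{ij}(u)=\delta_{ij}+\sum_{r\ge0}T_{ij}[r]u^{-r-1}$. Put $\alpha_i(u)=\lambda_i(u)/\lambda_{i+1}(u)$.

\subsection{Standard automorphisms}

Multiplication of $T(u)$ by a scalar series does not change the Bethe vectors \eqref{BVdef}. A shift of $u$ shifts the Bethe parameters. There is also the reflection $T^\vee_{ij}(u)=T_{j'i'}(-u)$, whose action on Bethe vectors is known \cite{PRS}. It interchanges \eqref{trace} with the form of $\bT$ in which the exchanges with $\HH$ come first, so that $\bT^\vee(\bar t)=\bT(-\bar t^{N-1},\dots,-\bar t^1)$.

Combining this with \eqref{mid} and \eqref{Svac}, we obtain four matrices $T^{(k)}$. Their Bethe vectors are $\kappa_k(\bar t)\,\BB(\mu_k(\bar t))$, with the following data:
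\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
k&T^{(k)}&i\text{-th set of }\mu_k(\bar t)&\kappa_k(\bar t)^{-1}\\ \hline
0&T&\bar t^i&1\\
1&\hT&\bar t^{N-i}-ic&\prod_if(\bar t^{i+1},\bar t^i)\\
2&T^\vee&-\bar t^{N-i}&\prod_i\alpha_i(-\bar t^{N-i})\\
3&(\hT)^\vee&-\bar t^i-ic&\prod_if(\bar t^{i+1},\bar t^i)\ \prod_i\alpha_i(-\bar t^i-ic)
\end{array}
\end{equation}
Here $f(u,v)=(u-v+c)/(u-v)$.

\subsection{Transformation under a general automorphism}

The algebra $Y$ has many other automorphisms. For example, ${\rm ad}\,e$ is locally nilpotent for $e=T_{21}[0]$, and hence so is ${\rm ad}(e^2)$. The automorphism $\exp{\rm ad}(e^2)$ acts in a finite-dimensional model as conjugation by $\exp(e^2)$. A general statement must therefore allow a change of basis in $\HH$. Nothing else is needed.

\begin{thm}\label{all}
Let $\phi$ be any automorphism of the $\CC$-algebra $Y$. Let $\HH$ be a finite-dimensional irreducible $Y$-module with highest vector $\rvac$. Then there exist $k\in\{0,1,2,3\}$, $a\in\CC$, a scalar series $\rho(u)$ and an invertible operator $U$ such that on $\HH$
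\begin{equation}\label{phi}
\phi\bigl(T_{ij}(u)\bigr)=\rho(u)\;U\,T^{(k)}_{ij}(u+a)\,U^{-1}.
\end{equation}
The Bethe vectors of $\phi(T)$, built on the pseudovacuum $U\rvac$, are
\begin{equation}\label{Bphi}
\BB^\phi(\bar t)=\kappa_k(\bar t+a)\;U\,\BB\bigl(\mu_k(\bar t+a)\bigr).
\end{equation}
The same $k$ and $a$ serve for all $\HH$ with a given eigenvalue of the quantum determinant.
\end{thm}

Formula \eqref{Bphi} follows from \eqref{phi} and \eqref{table}. Formula \eqref{phi} is proved in appendix~\ref{ApB}, by studying the action of $\phi$ on inhomogeneous fundamental chains of all lengths at once.

\section*{Conclusion}

The correspondence between the Bethe vectors of $T$ and $\hT$ has the same form for rational, trigonometric and elliptic models. The grading determines the shifts $\sigma_ic$ and the functions $f_i$. All dependence on the dynamical variables is absorbed by the diagonal matrix $G$. In particular, theorem~\ref{main} proves the $q$-deformed and supersymmetric versions announced in \cite{LPRS}.

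For finite-dimensional irreducible $\mathfrak{gl}(N)$-invariant models, theorem~\ref{all} shows that automorphisms of the $RTT$-algebra yield no further symmetry, up to a change of basis. We have not proved the analogous statement for the other $R$-matrices. We also do not know whether $U$ can be taken in the Cartan torus when $\phi$ fixes the Cartan subalgebra.

\appendix

\section{Proof of lemma~\ref{block}}\label{ApA}

Call a sub-bimodule of $\HH$ {\it admissible} if it has three properties:
\begin{itemize}
\item it is annihilated by $T_{p1}(u)$ and $\tT_{p1}(u)$ for all $p>1$;
\item it is stable under $T_{11}(u)$ and $\tT_{11}(u)$;
\item the restriction of $T_{11}(u)/\lambda_1(u)$ to it does not depend on $u$.
\end{itemize}
On an admissible sub-bimodule, $T_{11}(u)$ and $\tT_{11}(u)$ are mutually inverse, because $T$ and $\tT$ are. Hence $T_{11}(u)\tT_{11}(v)=\lambda_1(u)/\lambda_1(v)$ there.

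The sector $\Omega$ is admissible, since $T(u)$ maps $e_1\ot\Omega$ bijectively onto $\Omega\ot e_1$. A sum of admissible sub-bimodules is admissible. Let $\HH_0$ be the largest one.

Let $i,j>1$ and let $m$ be any index. The following relations hold on $\HH_0$:
\begin{align*}
T_{m1}(u)\,T_{ij}(v)&=\delta_{m1}\,T_{ij}(v)\,T_{11}(u),\\
\tT_{m1}(u)\,T_{ij}(v)&=\delta_{m1}\,T_{ij}(v)\,\tT_{11}(u),\\
b_{1i}(y-\ep_i)\,T_{m1}(u)\,\tT_{ij}(v)&=\delta_{m1}\,\tT_{ij}(v)\,b_{1j}(x)\,T_{11}(u),\\
\tT_{m1}(u)\,\tT_{ij}(v)\,b_{1j}(x)&=\delta_{m1}\,\tT_{ij}(v)\,\tT_{11}(u)\,b_{1i}(y).
\end{align*}
The first two are \eqref{TT} and \eqref{mix} with $u\leftrightarrow v$ and with $(i,j,k,l)$ replaced by $(m,j,i,1)$ and $(i,j,m,1)$ respectively. The last two are \eqref{mix} and \eqref{inv} with $(i,j,k,l)$ replaced by $(m,1,i,j)$ and $(i,1,m,j)$. In each case we dropped the terms whose rightmost entry is $T_{p1}$ or $\tT_{p1}$ with $p>1$. The remaining coefficients do not depend on $u$ and $v$, so the relations extend by continuity to the poles of $R(u,v)$.

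These relations show that $T_{ij}(v)\HH_0$ and $\tT_{ij}(v)\HH_0$ are admissible. They are therefore contained in $\HH_0$.

Now put $v=u+s_1c$, so that $f_1(u,v)=0$. For $i=l=1$ and $j,k>1$, relation \eqref{mix} on $\HH_0$ becomes
\[
\sum_{p>1}\tT_{kp}(v)\,C_{p1}(x)\,T_{pj}(u)=\delta_{kj}\,C_{j1}(y-\ep_j)\,T_{11}(u)\tT_{11}(v).
\]
This is \eqref{DD}. In particular, $D(u)$ is injective on $W\ot\HH_0$. For $j=k=1$ and $i,l>1$, the same relation gives on $\HH_0$
\[
\sum_{p>1}T_{ip}(u)\,R^{1p}_{1p}(y-\ep_1-\ep_p)\,\tT_{pl}(v)=\delta_{il}\,\tT_{11}(v)\,R^{1l}_{1l}(x)\,T_{11}(u).
\]
Since $R^{1l}_{1l}=g_{1l}(u,v)\ne0$, the right-hand side for $i=l$ is a bijection of $\HH_0$. Hence the image of $D(u)$ contains $\HH_0\ot e_l$ for every $l>1$. \qed

\section{Proof of theorem~\ref{all}}\label{ApB}

Rescaling $u$, we set $c=1$. The coefficients of $\qdet T(u)$ freely generate the center of $Y$, and the quotient $Y^\circ$ by $\qdet T(u)=1$ is the Yangian of $\mathfrak{sl}(N)$ \cite{Mol}. The quotient by any other central character is identified with $Y^\circ$ by multiplying $T(u)$ by a scalar series.

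Since $\phi$ preserves the center, it induces an isomorphism from one such quotient onto the quotient acting on $\HH$. We thus obtain an automorphism of $Y^\circ$, again denoted by $\phi$, which depends on $\HH$ only through the quantum determinant. Write $\phi^*M$ for the module $M$ on which $X\in Y^\circ$ acts as $\phi(X)$. We must show that $\phi^*$ permutes the irreducible modules in the same way as one of the maps $T(u)\to T^{(k)}(u+a)$. All modules below are finite-dimensional $Y^\circ$-modules.

Let $L_1(z)=\CC^N$ be the module with $T_{ij}(u)=\rho_0(u-z)\bigl(\delta_{ij}+\mathcal E_{ji}/(u-z)\bigr)$. Here $\mathcal E_{ji}$ are the matrix units, and $\rho_0(u)=1+O(u^{-1})$ ensures $\qdet T(u)=1$. Put $M(\bar z)=L_1(z_1)\ot\cdots\ot L_1(z_n)$. In this appendix $[M]$ denotes a class in the Grothendieck ring. Two modules have the same class if and only if every element of $Y^\circ$ has the same trace on them. We use the following standard facts \cite{CP,Mol,Kn,GW}.
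\begin{enumerate}
\item[(F1)] Irreducible modules are classified by their monic Drinfeld polynomials $P_1,\dots,P_{N-1}$, where $\alpha_i(u)=P_i(u+1)/P_i(u)$. The highest $\mathfrak{sl}(N)$-weight has coordinates $\deg P_i$ and multiplicity one. We call the roots of the $P_i$ the roots of the module.
\item[(F2)] Let $L$, $L'$ be irreducible, and suppose that no root of $L$ differs from a root of $L'$ by a rational number. Then $L\ot L'$ is irreducible, and the Drinfeld polynomials multiply.
\item[(F3)] The Grothendieck ring is commutative. It is spanned by products of the fundamental modules $L_k(z)\cong\Lambda^k\CC^N$, $1\le k<N$, where $z$ is the shift of the spectral parameter. We label them so that $L_k(z)$ is a composition factor of $M(z,z+1,\dots,z+k-1)$. For $k=N$, the trivial module is a composition factor of this product.
\item[(F4)] There is a ring homomorphism $\chi$, the $q$-character, which takes classes of modules to Laurent polynomials with nonnegative coefficients in variables $\mathsf y_{i,z}$. It satisfies
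\[
\chi(L_1(z))=\sum_{i=1}^N\mathsf y_{i,z}\,\mathsf y_{i-1,z+1}^{-1},\qquad \mathsf y_{0,z}=\mathsf y_{N,z}=1.
\]
The roots of the composition factors of $M(\bar z)$ lie in $\bar z+\mathbb Z$.
\end{enumerate}
By (F3), $[M(\bar z)]$ depends only on the multiset $\bar z$. Unions below count multiplicities. We call $\bar z$ {\it general} if no two of its elements differ by a rational number. Put $p_r(\bar z)=\sum_az_a^r$, so that $p_0(\bar z)=n$.

\begin{lemma}\label{B1}
For each $X\in Y^\circ$, the normalized trace $\tau_X=N^{-n}\tr_{M(\bar z)}X$ is a polynomial in $p_0,p_1,\dots$ whose coefficients do not depend on $n$. Conversely, each $p_r$ is a polynomial in finitely many $\tau_X$.
\end{lemma}

{\it Proof.} The monodromy matrix of $M(\bar z)$ is a product of one-site matrices of the form $1+O(u^{-1})$. Hence each generator acts as a sum
\[
\sum_{m\le m_0}\ \sum_{a_1<\dots<a_m}O_m^{(a_1,\dots,a_m)}(z_{a_1},\dots,z_{a_m}).
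\]
Here $O_m$ is an operator-valued polynomial acting on the indicated sites, and neither $O_m$ nor $m_0$ depends on $n$. Such sums are closed under multiplication. So $\tau_X$ is a sum of the same form with scalar polynomials. It is symmetric in $\bar z$. Averaging over permutations turns it into sums over distinct indices, and these are universal polynomials in the power sums.

The generator $T_{21}[r]$ acts as $\sum_az_a^r\mathcal E_{12}^{(a)}$ plus terms of lower degree in $\bar z$. For $X=T_{12}[0]T_{21}[r]$, it follows that $\tau_X$ is $p_r/N$ plus a polynomial in $p_0,\dots,p_{r-1}$. This gives the converse. \qed

\begin{lemma}\label{B2}
Compose $\phi$, if necessary, with the inverse of the automorphism $T\to\hT$. Then there is an injective map $\Phi$ of finite multisets, preserving cardinality, such that $\phi^*[M(\bar z)]=[M(\Phi\bar z)]$. Moreover, $p_r(\Phi\bar z)$ is a polynomial $Q_r$ in $p_0(\bar z),p_1(\bar z),\dots$ whose coefficients do not depend on $n$.
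\end{lemma}

{\it Proof.} Fix $n$. By continuity, the $\mathfrak{sl}(N)$-character of $\phi^*M(\bar z)$ does not depend on $\bar z$. For general $\bar z$ this module is irreducible. The projection onto its highest weight line is given by a fixed polynomial in the Cartan generators. So the coefficients of its vacuum eigenvalues are traces of fixed elements of $Y^\circ$ on $M(\bar z)$. By (F1), the coefficients of its Drinfeld polynomials are symmetric polynomials in $\bar z$.

This polynomial map determines a general $\bar z$ up to order, so its image has dimension $n$. The tuples of polynomials whose roots lie in fewer than $n$ cosets modulo $\mathbb Q$ form a countable union of varieties of dimension less than $n$. Hence, outside a countable union of proper subvarieties of $\CC^n$, the roots of $\phi^*M(\bar z)$ meet at least $n$ cosets.

For such $\bar z$, by (F2), the module $\phi^*M(\bar z)$ is a tensor product of at least $n$ nontrivial irreducible modules. Each has dimension at least $N$, and the total dimension is $N^n$. Thus there are exactly $n$ factors, each of type $L_1$ or $L_{N-1}$.

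Let $N\ge3$. The number $m(n)$ of factors of type $L_1$ is fixed by the highest weight. Take $h\in\mathfrak{sl}(N)$ with $\tr_{\CC^N}h^3=N$. The normalized trace of $h^3$ on $\phi^*M(\bar z)$ equals $2m(n)-n$ for all $\bar z$. Lemma~\ref{B1} at $\bar z=0$ shows that $m(n)$ is a polynomial in $n$. Since $0\le m(n)\le n$ and $m(1)\in\{0,1\}$, either $m(n)=n$ for all $n$, or $m(n)=0$ for all $n$. The map $T\to\hT$ acts on $\mathfrak{sl}(N)$ by an outer automorphism and interchanges the two cases. We may therefore assume that all factors are of type $L_1$. For $N=2$ this is automatic.

Define $\Phi\bar z$, for all $\bar z$, as the multiset of roots of the polynomial $P_1$ found above. The equality of classes holds on a Zariski dense set. It then holds everywhere, because the traces on both sides are polynomial in $\bar z$. Injectivity and the last assertion follow from lemma~\ref{B1}. \qed

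\begin{lemma}\label{B3}
There are a sign and a constant $a$ such that $\Phi\bar z=\pm\bar z+a$ for all $\bar z$.
\end{lemma}

{\it Proof.} Call $\mathsf s(z)=\{z,z+1,\dots,z+N-1\}$ a string. Suppose that $\#\bar z=\#\bar v+N$ and that $[M(\bar z)]-[M(\bar v)]$ is the class of a module. By (F4), the monomial $\prod_{v\in\bar v}\mathsf y_{1,v}$ occurs in $\chi(M(\bar z))$. Hence there is a partition $\bar z=\bar z^1\cup\dots\cup\bar z^N$ with
\[
\bar z^1=\bar v\cup(\bar z^2+1),\qquad \bar z^i=\bar z^{i+1}+1\quad(1<i<N).
\]
Thus $\bar z$ is the union of $\bar v$ and one string.

By (F3), $[M(\bar v\cup\mathsf s(z))]-[M(\bar v)]$ is the class of a module, and $\phi^*$ preserves this property. Therefore $\Phi(\bar v\cup\mathsf s(z))$ is the union of $\Phi\bar v$ and one string. In particular, $\Phi\,\mathsf s(z)=\mathsf s(\nu(z))$, where $\nu$ is an injective polynomial by lemma~\ref{B2}.

Let $z_1,\dots,z_m$ be distinct. Adding the strings $\mathsf s(z_j)$ one at a time, we see that the image of their union is a union of $m$ strings. A decomposition into strings is unique, and we may begin with any $\mathsf s(z_j)$. So each of the distinct strings $\mathsf s(\nu(z_j))$ occurs, and
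\begin{equation}\label{str}
\Phi\Bigl(\bigcup_j\mathsf s(z_j)\Bigr)=\bigcup_j\mathsf s\bigl(\nu(z_j)\bigr).
\end{equation}

The polynomials $p_l(\mathsf s(z))$, $l\ge0$, form a basis of $\CC[z]$. Expand $p_r(\mathsf s(\nu(z)))$ in this basis. Then \eqref{str} shows that $Q_r$ agrees with a linear form on all unions of distinct strings. For each $d$, the vectors $(p_0,\dots,p_d)$ of such unions are Zariski dense in $\CC^{d+1}$. Indeed, they are dense in each hyperplane $p_0=Nm$ with $m\ge d$. Hence every $Q_r$ is a linear form.

It follows that $\Phi$ commutes with unions, so it acts on each element of $\bar z$ separately. On one element it is an injective polynomial, hence an affine map. It takes strings to strings, so its slope is $\pm1$. \qed

\medskip
{\it Proof of theorem~\ref{all}.} Shifts of $u$ produce all translations of $\bar z$. We have $T^{(3)}_{ij}(u)=(-1)^{i+j}\tT_{ij}(-u)$, and by the inversion relation \eqref{YBE} this automorphism takes $[M(\bar z)]$ to $[M(-\bar z)]$. The operation $T\to\hT$, which was removed in lemma~\ref{B2}, turns $T^{(0)}$ and $T^{(3)}$ into $T^{(1)}$ and $T^{(2)}$. So it remains to prove that if $\phi^*$ fixes all the classes $[M(\bar z)]$, then it fixes every irreducible module.

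Let $1\le k<N$. Every irreducible $\mathfrak{sl}(N)$-summand of $(\CC^N)^{\ot k}$ has all the weights of $\Lambda^k\CC^N$. The summands other than $\Lambda^k\CC^N$ have further weights, and $\Lambda^k\CC^N$ occurs once. Hence $L_k(z)$ is the unique composition factor of smallest dimension in $M(z,\dots,z+k-1)$.

Take general $z_1,\dots,z_m$ and any $k_1,\dots,k_m$ between $1$ and $N-1$. By (F2) and (F4), the module $L_{k_1}(z_1)\ot\cdots\ot L_{k_m}(z_m)$ is the unique composition factor of smallest dimension in $\bigotimes_jM(z_j,\dots,z_j+k_j-1)$. It is therefore fixed by $\phi^*$. Traces are polynomial in the $z_j$, so its class is fixed for all values of the $z_j$. By (F3), $\phi^*$ is the identity on the Grothendieck ring. Thus $\phi^*L\cong L$ for every irreducible $L$, which proves \eqref{phi}. \qed

\end{document}
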